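\documentclass[reprint,amsmath,amssymb,aps,prl]{revtex4-2}
\usepackage{bm}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Om}{\mathcal{O}^-}
\newcommand{\Op}{\mathcal{O}^+}
\newcommand{\eps}{\varepsilon}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}

\begin{document}

\title{Exact Critical Scaling of a Squeezing Phase Transition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the squeezing phase transition of power-law interacting spin-1/2
bilayer XXZ models in the limit of many spins $N$ at fixed aspect ratio. Its
exponents have so far been fitted to semiclassical simulations. Using rigorous
bounds on the full quantum dynamics, we show that the variance minimum in the
partially collective phase scales as $N^p$ with
$p=\gamma_1/(\gamma_0+\gamma_1)$, where $\gamma_0$ and $\gamma_1$ are the growth
rates of the collective mode and of the fastest finite-momentum mode. The
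exponent therefore varies continuously through the phase and stays below $1/2$.
It vanishes exactly at the Bogoliubov threshold, where the minimum grows as
$\ln^2N$, and beyond which we prove Heisenberg scaling. We also obtain the
amplitudes, the dynamical scaling function, and the finite-size scaling function
of the transition in closed form.
\end{abstract}
\maketitle

{\it Introduction---}%
Spin squeezing turns many-body dynamics into a resource for sensing
\cite{Wineland,Kitagawa}. It can remain scalable when interactions decay with
distance, because Heisenberg exchange protects the collective spin
\cite{Rey,Perlin,Block}. Combined with pair creation, this protection has been
predicted to reach Heisenberg scaling in bilayers \cite{Duha24}, in single layers
\cite{Koyluoglu}, and for multilevel spins \cite{Bahamnia}.

Duha, Begg, and Bilitewski found that bilayers have two dynamical phases,
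distinguished by the scaling $N^p$ of the minimal variance \cite{Duha25}. Within
the discrete truncated Wigner approximation (dTWA), they observed that $p$ jumps
from zero to a single nonzero value as the aspect ratio is reduced. Later work
found consistent exponents across lattices and coupling strengths, and concluded
that Bogoliubov stability of the finite-momentum modes is necessary but not
sufficient for $p=0$ \cite{Duha26}. Most recently, minima at fixed layer spacing
were described by an empirical power of the fraction of unstable modes
\cite{Cartwright}.

These exponents are fits to simulations. Quadratic Bogoliubov theory cannot
supply them, since its squeezed variance decreases forever. One must instead
follow the interacting dynamics to times of order $\ln N$, and resolve a variance
far smaller than that of the amplified modes. Rigorous spin-wave theory at spin
1/2 covers equilibrium properties \cite{CGS} and the dynamics of two magnons
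\cite{Kwasnicki}, but to our knowledge not this regime.

Here, we carry out this calculation for the quantum model with controlled errors.
We first determine the phase boundary and the exponent $p$. We then identify the
process that ends the squeezing and derive the scaling functions. The results
confirm the two phases of Ref.~\cite{Duha25}, but revise the picture of the
transition at large $N$: it is continuous, $p$ is not constant in the partially
collective phase, and strict Bogoliubov stability does suffice for Heisenberg
scaling. Complete proofs are given in the Supplemental Material (SM).

{\it Model---}%
We study two periodic layers $A,B$ of $N=L^d$ spins 1/2 each
\cite{Duha24,Duha25,Duha26},
\begin{equation}
H=\sum_{A,B}\sum_{i<j}V_{i-j}\,\vec s_i\cdot\vec s_j
+\!\!\sum_{i\in A,\,j\in B}\!\!W_{i-j}(s_i^xs_j^x+s_i^ys_j^y),
\label{eq:H}
\end{equation}
with $V_j=|j|^{-\alpha}$ and $W_j=\lambda(|j|^2+a_Z^2)^{-\alpha/2}$ on a chain or
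a square lattice. Distances follow the minimum-image convention. For $\alpha>d$
one may instead sum over periodic images. We take $N\to\infty$ with the aspect
ratio $a_Z/L$ and $\lambda$ of order one, and assume $0\le\alpha<4$ in $2d$ or
$0\le\alpha<5/2$ in $1d$. This includes dipolar bilayers and every pair
$(d,\alpha)$ for which Ref.~\cite{Duha25} tabulates exponents.

Initially layer $A$ points along $+z$ and layer $B$ along $-z$. In this
convention the squeezed quadrature of the layer spins is $\Om=S_A^x-S_B^y$. It
detects a rotation generated by the antisqueezed quadrature $\Op=S_A^y-S_B^x$
with sensitivity $(\Delta\phi)^2=\Var[\Om]/\langle S_A^z-S_B^z\rangle^2$.

The magnon detuning and the pair-creation amplitude are
\begin{equation}
\eps_k=\tfrac12\sum_{j\ne0}V_j(1-\cos k\!\cdot\!j),\quad
\Omega_k=\tfrac12\sum_jW_j\cos k\!\cdot\!j .
\end{equation}
In Bogoliubov theory \cite{Bilitewski,Duha25}, mode $k$ has growth rate
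$\gamma_k=(\Omega_k^2-\eps_k^2)^{1/2}$ and occupation
$\mathcal N_k(t)=\Omega_k^2\sinh^2(\gamma_kt)/\gamma_k^2$. We use units with
$\hbar=\gamma_0=\Omega_0=1$, and define
\begin{equation}
\gamma_1^2=\max_{k\ne0}\gamma_k^2,\quad r=\mathrm{Re}\,\gamma_1,\quad
\eta(t)=e^t/\sqrt N .
\end{equation}
Here $0\le r<1$, and $\eta^2$ sets the density of spin flips.

We follow the dynamics until $\eta=\eta_0$, a sufficiently small constant
independent of $N$. At that time the antisqueezed fluctuations are already
macroscopic. The minimum over this interval is denoted by $\Var[\Om]_{\min}$.
Possible later revivals are not considered.

{\it Dynamical phases---}%
Our main result is the following classification. We write $\simeq$ when the ratio
of two quantities tends to one as $N\to\infty$. For the amplitudes we assume that
$\gamma_1$ is attained on an isolated shell of $z$ equivalent momenta with
parameters $\eps_1,|\Omega_1|$. For the shortest momenta, $z=2d$. The exponent
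$p$ does not require this assumption.

(i) If $\gamma_1^2$ stays negative and away from zero, then $\Var[\Om]_{\min}$ is
bounded above and below by positive constants. This is the fully collective
phase.

(ii) If $\gamma_1^2$ stays positive and away from zero, then
\begin{equation}
\Var[\Om]_{\min}\simeq\frac{1+r}{1+2r}\,\mathcal A^{1-p}N^p,\qquad
p=\frac{r}{1+r},
\label{eq:p}
\end{equation}
with
\begin{equation}
\mathcal A=\frac{\sqrt{z(z+1)(1+2r)}\;\eps_1\Omega_1^2}{4r^2(1+r)} .
\end{equation}
The minimum occurs at $t_{\min}=\frac12(1-p)\ln(N/\mathcal A)+o(1)$, well inside
the interval. This is the partially collective phase.

(iii) If $y=\frac12\gamma_1\ln N$ is held fixed, real or imaginary with
$y^2>-\pi^2$, then
\begin{equation}
\Var[\Om]_{\min}\simeq\frac{\sqrt{z(z+1)}}{4}\,\eps_1^3
\left(\frac{\sinh y}{y}\right)^2\ln^2N .
\label{eq:fss}
\end{equation}
This is the critical window, with the critical point at $y=0$.

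In all three cases the polarization remains of order $N$. The sensitivity
$(\Delta\phi)^2$ thus scales as $N^{-2}$, $N^{p-2}$, and $N^{-2}\ln^2N$,
respectively. Since $p<1/2$, it is better than $N^{-3/2}$ at every fixed aspect
ratio.

{\it Beyond Bogoliubov theory---}%
All three cases follow from one description of the time evolution. Let
\begin{equation}
\kappa(t)=1+\max_{k\neq0}\,\max_{0\le s\le t}\,\mathcal N_k(s).
\end{equation}
We prove that there are constants $C,\beta>0$ such that, for large $N$ and all
times with $\eta\le\eta_0$,
\begin{equation}
\big|\sqrt{2\Var[\Om]}-\eta^{-1}\big|\le C\eta\kappa ,
\label{eq:bound}
\end{equation}
and, more precisely when $\kappa$ is large,
\begin{align}
2\Var[\Om]={}&\eta^{-2}+\eta^2\langle Q^2\rangle\nonumber\\
&+O\big[(\eta+\kappa^{-1})^\beta(\eta^{-2}+\eta^2\kappa^2)\big].
\label{eq:master}
\end{align}
Both statements are uniform across the transition. Here
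\begin{equation}
Q(t)=\int_0^te^{-2(t-s)}\,U'(s)\,ds ,
\label{eq:Q}
\end{equation}
where $U'(s)$ is the finite-momentum part of the interlayer interaction, evolved
in Bogoliubov theory. The average $\langle Q^2\rangle$ is taken in the boson
vacuum.

The first term in Eq.~\eqref{eq:master} is ideal two-mode squeezing. The second
comes from a cubic process that feeds the antisqueezed collective mode into the
squeezed one, at a rate set by $U'$. In cases (ii) and (iii), near the minimum,
\begin{equation}
\Var[\Om]\simeq\frac N2e^{-2t}
+\frac{z(z+1)\eps_1^2}{2(1+r)^2}\,\frac{e^{2t}}{N}\,\mathcal N_1(t)^2 .
\label{eq:twoterm}
\end{equation}
Balancing the two terms with $\mathcal N_1\propto e^{2rt}$ gives
Eq.~\eqref{eq:p}.

Reference~\cite{Duha25} argued that interactions must suppress the unstable
finite-momentum modes for scalable squeezing to survive. We find that no
suppression is needed. The lengths $S_A,S_B$ of the layer spins decrease at the
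full Bogoliubov rate, but at $t_{\min}$ they have lost only of order $N^p$ out of
$N/2$. In cases (ii) and (iii) this loss fixes the variance,
\begin{equation}
\Var[\Om]_{\min}\simeq\frac{\eps_1}{2}\sqrt{\frac{z+1}{z(1+2r)}}\;
\langle N-S_A-S_B\rangle_{t_{\min}} .
\label{eq:length}
\end{equation}
This resembles the limit that thermal excitations place on squeezing in
condensates \cite{Sinatra}, although here the excitations are generated by the
dynamics.

{\it Critical scaling in the partially collective phase---}%
Equation~\eqref{eq:twoterm} also gives the scaling function of the time
evolution. At fixed $\tau=t-t_{\min}$,
\begin{equation}
\frac{\Var[\Om]}{\Var[\Om]_{\min}}\to
\frac{(1+2r)e^{-2\tau}+e^{2(1+2r)\tau}}{2(1+r)} .
\label{eq:collapse}
\end{equation}
Different system sizes therefore collapse at a fixed aspect ratio. Different
aspect ratios share the slope before the minimum, but not after it. This is
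consistent with the collapse in Ref.~\cite{Duha25}, which holds up to
$t\sim t_{\min}$.

The unit of time is $1/\Omega_0\propto L^{\alpha-d}$, an identification also used
in Ref.~\cite{Duha26}. Matching it to the time scale $(a_ZL^{-\delta})^{d_\tau}$
of the ansatz in Ref.~\cite{Duha25} requires $d_\tau(1-\delta)=\alpha-d$. The
eight values of $(d_\tau,\delta)$ tabulated there for chains and square lattices
all satisfy this to within $0.05$.

In contrast, a single fitted $p$ cannot describe the whole phase at large $N$.
Nor does the fraction of unstable modes determine the minimum at fixed aspect
ratio, because $r$ varies while their number stays the same.

{\it Universality of the transition---}%
For $d<\alpha<d+2$ with summed images, the spectrum has a closed form. With
$\mu=(\alpha-d)/2$, the shortest momentum $k_1$, and $q=|k_1|a_Z$,
\begin{equation}
\Omega_1\to\frac{2(q/2)^\mu\,\mathrm K_\mu(q)}{\Gamma(\mu)},\quad
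\eps_1\to\frac{\Gamma(1-\mu)}{\lambda\,\Gamma(1+\mu)}\Big(\frac q2\Big)^{2\mu},
\label{eq:continuum}
\end{equation}
where $\mathrm K_\mu$ is a modified Bessel function. These formulas and our
proofs also hold on the triangular lattice, where $z=6$. The lattice enters only
through $q$ and $z$.

There is exactly one critical value $q_*$, at which $\gamma_1^2$ crosses zero
linearly. Hence
\begin{equation}
p\propto(q_*-q)^{1/2}\qquad(q\uparrow q_*),
\end{equation}
and the critical window has width $|q-q_*|\sim1/\ln^2N$. The exponent $1/2$, the
$\ln^2N$ law, and the function $(\sinh y/y)^2$ are independent of $\alpha$, $d$,
$\lambda$, and the lattice.

For dipolar square bilayers with $\lambda=1$ we have $q=2\pi a_Z/L$ and
\begin{equation}
\gamma_1^2\to e^{-2q}-q^2,\qquad(a_Z/L)_*=0.0903 .
\end{equation}
The two aspect ratios $0.17$ and $0.04$ highlighted in Ref.~\cite{Duha25} lie on
the expected sides of this value. At $0.04$ we obtain $p=0.42$, whereas the dTWA
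fit for $N\le10^4$ gave $0.28$. We have not accounted for this difference
quantitatively. Our error terms decay slowly, and we have not estimated the size
at which they become negligible.

Equation~\eqref{eq:fss} does suggest why simulations place the boundary above the
Bogoliubov threshold \cite{Duha26}. On the stable side, its right-hand side keeps
growing with $N$ until $|\gamma_1|\ln N=\pi$. A power-law fit would read this as
$p>0$. The apparent boundary then shifts in the observed direction, by an amount
that decays only as $1/\ln^2N$.

{\it Experimental considerations---}%
The ratio $r$ is a property of the linear instability. It can be obtained from
the growth of the transverse structure factor at $k=0$ and $k_1$, without
resolving a small variance. We also prove that
\begin{equation}
\Var[\Op]=\tfrac12N^2\eta^2\,[1+O(\eta^2)]
\label{eq:anti}
\end{equation}
in both phases. The quantum Fisher information $4\Var[\Op]$ therefore reaches
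order $N^2$ at every fixed aspect ratio. The transition limits readout through
$\Om$, but not the scaling of the information held by the state.

{\it Outlook---}%
We have derived the phase boundary, exponents, amplitudes, and scaling functions
of the bilayer squeezing transition from the spin-1/2 Hamiltonian. The proof
needs translation invariance and an interlayer coupling that varies on the scale
$L$. It does not cover open boundaries, fixed $a_Z$ \cite{Cartwright}, or
interactions shorter-ranged than stated above \cite{Duha26}. It would be
interesting to learn whether Eq.~\eqref{eq:p} also governs gap-protected
countertwisting and multilevel squeezing \cite{Koyluoglu,Bahamnia} when finitely
many modes are unstable.

\clearpage
\onecolumngrid
\setcounter{equation}{0}
\setcounter{secnumdepth}{1}
\renewcommand{\theequation}{S\arabic{equation}}
\begin{center}
{\large\bf Supplemental Material for\\
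``Exact Critical Scaling of a Squeezing Phase Transition''}
\end{center}

This supplement proves the results of the main text. After fixing notation, we
bound the terms that Bogoliubov theory omits, control the growth of noncollective
excitations, and compute the squeezed variance and its minimum. The last section
verifies the assumptions for power-law couplings.

Several general ideas are borrowed. The weakness of interactions between
long-wavelength magnons goes back to Dyson \cite{Dyson}. Highest-weight states
and the deficit of total spin are used in equilibrium in Ref.~\cite{CGS}.
Gr\"onwall bounds on excitation numbers are standard for mean-field bosons
\cite{RS}, as is following a linear instability to logarithmic times in kinetic
theory \cite{GS}. The estimates we need are derived below.

\section{Assumptions and notation}

We allow any even couplings $V_j,W_j\ge0$ on a periodic Bravais lattice,
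normalized to $\Omega_0=1$. Let $\Lambda_k=\sum_jV_j|1-e^{ik\cdot j}|$. We assume
that for some constants $c,C>0$ and $0<\theta<1/2$, and all $k\ne0$,
\begin{equation}
\text{(A1)}\ \ \eps_k\ge c,\qquad
\text{(A2)}\ \ \sum_{k\ne0}|\Omega_k|\,\eps_k^\theta\le C,\qquad
\text{(A3)}\ \ \Lambda_k\le CN^{1/2-\theta}\eps_k .
\end{equation}
Then $|\Omega_k|\le1$, $\sum_k|\Omega_k|$ is bounded, and $r$ is bounded away from
one. The symbols $\lesssim$ and $O(\cdot)$ hide constants independent of $N$, $k$,
and time, and $\asymp$ denotes bounds in both directions.

Define $a_j=s_{Aj}^+$ and $b_j^\dagger=is_{Bj}^+$. These are spin operators, and
no bosonic approximation is made. The initial state $\psi_0$ is annihilated by all
$a_j,b_j$, and $\psi_t=e^{-iHt}\psi_0$. Set
\begin{equation}
a_k=N^{-1/2}\sum_je^{-ik\cdot j}a_j,\qquad
\rho^A_k=\sum_je^{-ik\cdot j}a_j^\dagger a_j,\qquad
n_A=\rho_0^A=\sum_ka_k^\dagger a_k ,
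\end{equation}
and likewise in layer $B$. Annihilation operators commute with each other, while
\begin{equation}
[a_k,a_{k'}^\dagger]=\delta_{kk'}-2\rho^A_{k-k'}/N .
\label{s:ccr}
\end{equation}
Dropping a constant, $H=-T+U_0+U'$, where
\begin{equation}
T=\sum_{A,B}\sum_{i<j}V_{i-j}\Pi_{ij}\ge0,\qquad
U_k=i\Omega_k(a_kb_{-k}-a_k^\dagger b_{-k}^\dagger),\qquad
U'=\sum_{k\ne0}U_k ,
\end{equation}
and $\Pi_{ij}$ projects on the singlet. This form is symmetric under
$a\leftrightarrow b$, so it suffices to prove operator bounds in layer $A$.

Write $\vec S_A^{\,2}=S_A(S_A+1)$ and $K_A=N/2-S_A$, and likewise for $B$. Define
\begin{equation}
n=1+n_A+n_B,\qquad K=1+K_A+K_B,\qquad \sigma=\sqrt{n/N}+N^{-\theta}.
\end{equation}
Thus $n$ counts all excitations and $K$ the noncollective ones, with
$1\le K\le n\le2N+1$. The operators $n,K,T$ commute. The zero modes $a_0,b_0$ and
their adjoints commute with $K$ and $T$.

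A \emph{sector} is a joint eigenspace of $n_A,n_B,K_A,K_B$. All operators
estimated below change these labels by bounded amounts. For a function
$f(n,K,T)\ge0$ we write
\begin{equation}
X\prec f\quad\text{if}\quad\|X\phi\|\lesssim\|f\phi\|\ \text{ for all }\phi .
\end{equation}
Each sector is connected to boundedly many others, so this need only be checked
for $\phi$ in one sector. For the same reason, $X\prec f$ implies $gX\prec gf$
whenever $g(n,K)>0$ has bounded ratios between connected sectors. Powers of $n$,
$K$, $\sigma$, and the weight $w_t$ introduced below have this property. Bounds
that do not involve $T$ can therefore be multiplied, and they pass to adjoints.

\section{Bogoliubov flow}

On formal polynomials in the mode operators and $K$, define a derivation
$\mathcal L$ by
\begin{equation}
\mathcal La_k=i\eps_ka_k-\Omega_kb_{-k}^\dagger,\qquad
\mathcal LK=\sum_{k\ne0}\mathcal LM_k,\qquad
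M_k=a_k^\dagger a_k+b_{-k}^\dagger b_{-k},
\end{equation}
together with the adjoint and $a\leftrightarrow b$ rules. As an operator,
$\mathcal LM_k=-2\Omega_k(a_kb_{-k}+a_k^\dagger b_{-k}^\dagger)$. A time argument
on an operator always denotes this flow, $X(t)=e^{t\mathcal L}X$. Explicitly,
\begin{gather}
a_k(t)=u_ka_k+v_kb_{-k}^\dagger,\qquad
u_k=\cosh\gamma_kt+i\eps_k\frac{\sinh\gamma_kt}{\gamma_k},\qquad
v_k=-\Omega_k\frac{\sinh\gamma_kt}{\gamma_k},\\
M_k(t)-M_k=v_k^2\big(\{a_k,a_k^\dagger\}+\{b_{-k},b_{-k}^\dagger\}\big)
+2v_k\big(u_ka_kb_{-k}+\bar u_ka_k^\dagger b_{-k}^\dagger\big),
\label{s:M}
\end{gather}
and $K(t)=K+\sum_{k\ne0}[M_k(t)-M_k]$. Here $v_k$ is real, $v_k^2=\mathcal N_k$,
and $|u_k|^2=1+v_k^2$.

For $k\ne0$ we have $|v_k|\le|u_k|\le\sqrt\kappa$ and
$|v_k|\le|u_k\Omega_k|/\eps_k$. The coefficients in Eq.~\eqref{s:M} thus obey
\begin{equation}
v_k^2\le|u_kv_k|\le\kappa(t)\,|\Omega_k|/\eps_k .
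\label{s:coef}
\end{equation}
We also need, for $0\le s\le t$ and some $c'>0$,
\begin{equation}
\kappa(t)\le(1+t^2)e^{2rt}\lesssim e^{2(1-c')t},\qquad
\kappa(t-s)\kappa(s)\lesssim(1+t-s)^2\kappa(t).
\label{s:kappa}
\end{equation}
The first follows from $|v_k|\le te^{rt}$. The second follows from the first and
from $e^{2r(t-s)}\kappa(s)\lesssim\kappa(t)$. For $r=0$ this last inequality is
monotonicity. For $r>0$ the fastest mode has $|\Omega_k|\ge\eps_k\ge c$, so
$\sqrt{\kappa(t)}\asymp\cosh rt+r^{-1}\sinh rt$. The product of this function
with $e^{-rt}$ is nondecreasing because $r\le1$.

Finally, let $\Delta X=i[H,X]-\mathcal LX$ be the remainder, which obeys the
Leibniz rule. For fixed $t$, the vector $\phi_s=X(t-s)\psi_s$ runs from
$X(t)\psi_0$ to $X\psi_t$ and satisfies
\begin{equation}
\partial_s\phi_s=-iH\phi_s+\Delta[X(t-s)]\,\psi_s .
\label{s:duhamel}
\end{equation}

\section{Layer spin length and magnon interactions}

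Let $\phi$ be a unit vector in one sector. Write $S=S_A$ and $m=n_A-K_A$, so that
$S_A^z=S-m$. Let $\chi$ be the unit highest-weight vector with
$\phi\propto(S_A^-)^m\chi$. It has exactly $K_A$ flipped spins in layer $A$.
Rotationally invariant operators, such as $T$, have the same expectation in
$\phi$ and $\chi$.

For a vector operator $\vec Y$ of layer $A$, let $Y^+_{(l)}$ be the part of $Y^+$
that changes $K_A$ by $l\in\{-1,0,1\}$. By the Wigner--Eckart theorem \cite{LL},
the three squared norms $\|Y^+_{(l)}\phi\|^2$ are $m$-independent factors times
\[
(2S-m+1)(2S-m+2),\qquad m(2S-m+1),\qquad m(m-1).
\]
The same factors occur in the corresponding parts of $Y^+\chi$, $Y^z\chi$, and
$Y^-\chi$, multiplied by $(2S+1)(2S+2)$, $S^2$, and $2S(2S-1)$, respectively.
Moreover $m/2S\le2n_A/N$, because $m/2S\le n_A/N$ for $n_A\le N/2$ and
$m\le2S$ always. Therefore
\begin{equation}
\|Y^+_{(-1)}\phi\|\le\|Y^+\chi\|,\qquad
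\|Y^+_{(0)}\phi\|\le\sqrt{\frac{8n_A}{N}}\,\|Y^z\chi\|,\qquad
\|Y^+_{(1)}\phi\|\le\frac{2n_A}{N}\|Y^-\chi\| .
\label{s:WE}
\end{equation}

\medskip\noindent{\bf Lemma 1.} For $k\ne0$,
\begin{gather}
a_k\prec\sqrt K,\qquad[a_k,K]-a_k\prec\frac nN\sqrt K,\qquad
\rho_k^A\prec\sqrt{nK},\\
\rho_k^A-a_0^\dagger a_k-a_{-k}^\dagger a_0\prec K+\frac nN\sqrt{nK}.
\label{s:rho}
\end{gather}

\noindent{\it Proof.} The vector $\vec S_k=\sum_je^{-ik\cdot j}\vec s_{Aj}$ has
components $S_k^+=\sqrt Na_k$, $S_k^z=-\rho_k^A$, and
$S_k^-=\sqrt Na_{-k}^\dagger$. Counting flipped spins gives
\begin{equation}
\|a_k\chi\|^2\le K_A,\qquad\|\rho_k^A\chi\|\le K_A,\qquad
\|a_{-k}^\dagger\chi\|^2\le K_A+1 .
\label{s:count}
\end{equation}
By Eq.~\eqref{s:WE} and $K\le n$, the part of $a_k$ that lowers $K$ is
$\prec\sqrt K$, and the other two parts are $\prec n\sqrt K/N$. This proves the
first two bounds.

Expanding the scalar product $\vec S_A\cdot\vec S_k$ gives the identity
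\begin{equation}
\Big(1-\frac{2(n_A-1)}N\Big)\rho_k^A
=a_0^\dagger a_k+a_{-k}^\dagger a_0-\frac2N\,\vec S_A\cdot\vec S_k .
\label{s:id}
\end{equation}
The vector
$\vec S_A\cdot\vec S_k\chi=-(S+1)\rho_k^A\chi+\frac12S_A^-S_k^+\chi$ has highest
weight, and its last term is orthogonal to all highest-weight vectors. Its norm
is thus at most $(S+1)K_A$. By rotational invariance,
$\vec S_A\cdot\vec S_k\prec NK$.

For $n_A\le N/4$, Eq.~\eqref{s:id} now gives $\rho_k^A\prec\sqrt{nK}$. For
$n_A>N/4$ we use invariance again:
$\|\rho_k^A\phi\|^2\le\sum_{\nu=x,y,z}\|S_k^\nu\chi\|^2\lesssim NK\lesssim nK$.
Inserting this bound in Eq.~\eqref{s:id} proves Eq.~\eqref{s:rho}. $\square$

\medskip
For $\alpha>d$ the nearest-neighbor exchange diverges in units of $\Omega_0$. The
next lemma shows that its effect on the modes is still small at low energy.

\medskip\noindent{\bf Lemma 2.} For $k\ne0$, the operator
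$R_k=[T,a_k^\dagger]-\eps_ka_k^\dagger$ satisfies
\begin{equation}
R_k,\ R_k^\dagger\prec\sigma\big(\eps_k\sqrt K+\sqrt{\eps_kT}\big).
\end{equation}

\noindent{\it Proof.} For a pair $e=(i,j)$ in layer $A$, let
$\ket\pm=(\ket{10}\pm\ket{01})/\sqrt2$ in the occupation basis, so that
$\Pi_e=\ket-\bra-$. Let $n_e$ count the flipped spins on the pair. Set
$f_j=e^{ik\cdot j}/\sqrt N$ and $J_e=V_e(f_i-f_j)$. Two-site commutators give
\begin{equation}
R_k=\sqrt2\sum_eJ_e\ket{11}\bra-_e,\qquad
N^{-1/2}[T,\rho^A_{-k}]=\tfrac12\sum_eJ_e\big(\ket-\bra+-\ket+\bra-\big)_e .
\label{s:pairs}
\end{equation}
Consider therefore $D=\sum_eJ_ed_e$, with $d_e=\ket{11}\bra-$ or
$d_e=\ket+\bra-$. In both cases $d_e^\dagger d_e=\Pi_e$ and
$d_ed_e^\dagger+d_e^\dagger d_e\le n_e$.

Let $\xi,\xi'$ be unit vectors with $h$ and at most $h+1$ flipped spins in layer
$A$. Since $\sum_jV_{i-j}|f_i-f_j|^2=4\eps_k/N$, Cauchy--Schwarz yields
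\begin{equation}
|\langle\xi',D\xi\rangle|^2
\le\Big(\sum_eV_e|f_i-f_j|^2\langle n_e\rangle_{\xi'}\Big)
\Big(\sum_eV_e\langle\Pi_e\rangle_\xi\Big)
\le\frac{4\eps_k(h+1)}N\langle T\rangle_\xi .
\label{s:D}
\end{equation}
This proves the claim for $R_k$.

In $[D,D^\dagger]$ only overlapping pairs contribute, and the sum of $|J_{e'}|$
over pairs overlapping a given $e$ is at most $2\Lambda_k/\sqrt N$. Also
$|\langle[d_e,d_{e'}^\dagger]\rangle|\le\frac12\langle n_e+n_{e'}\rangle$. Hence
\begin{equation}
\|D^\dagger\xi\|^2-\|D\xi\|^2
\le\frac{2\Lambda_k}{\sqrt N}\sum_e|J_e|\langle n_e\rangle_\xi
=\frac{2\Lambda_k^2h}{N}\lesssim N^{-2\theta}\eps_k^2h ,
\label{s:Ddag}
\end{equation}
where the last step uses (A3).

To apply this with $h=K_A$ rather than $h=n_A$, take the vector operator
$\vec Y=N^{-1/2}([T,\vec S_k]+\eps_k\vec S_k)$. Its components are
\[
Y^+=-R_k^\dagger,\qquad
Y^z=-N^{-1/2}\big([T,\rho_k^A]+\eps_k\rho_k^A\big),\qquad
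Y^-=R_{-k}+2\eps_ka_{-k}^\dagger .
\]
Put $E=\eps_k\sqrt K+(\eps_k\langle T\rangle_\chi)^{1/2}$.
Equations~\eqref{s:count} and \eqref{s:pairs}--\eqref{s:Ddag} give
$\|Y^+\chi\|\lesssim\sigma E$ and $\|Y^z\chi\|,\|Y^-\chi\|\lesssim E$. By
Eq.~\eqref{s:WE}, $\|R_k^\dagger\phi\|\lesssim\sigma E$. $\square$

\medskip
From now on $x,x'$ denote any of $a_{\pm k},b_{\pm k}$ or their adjoints, for one
$k\neq0$, and $x_0$ denotes a zero-mode operator. We call $x_0xx'$, $xx'x_0$, and
$Kx$ \emph{cubic terms}. Let $G=T-U'$.

\medskip\noindent{\bf Lemma 3.} We have $\Delta x_0\prec n^{3/2}/N$ and
$[H,G]\prec\sigma K$. For $\tau\ge0$ and every cubic term $X$,
\begin{equation}
\Delta[K(\tau)]\prec\kappa(\tau)\,\sigma(K+T),\qquad
\Delta[X(\tau)]\prec\eps_k\,e^\tau\kappa(\tau)\,\sigma\sqrt n\,(K+T).
\label{s:rem}
\end{equation}

\noindent{\it Proof.} From Eq.~\eqref{s:ccr}, for any $k$ and with $R_0=0$,
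\begin{equation}
\Delta a_k=iR_k^\dagger+\frac2N\sum_{k'}\Omega_{k'}\,\rho^A_{k+k'}b_{k'}^\dagger .
\label{s:eom}
\end{equation}
The last term is always $\prec n^{3/2}/N$. For $k\ne0$ it is
$\prec n\sqrt K/N$. Indeed, for $k'=-k$ its two factors are bounded by $n$ and
$\sqrt K$, and otherwise by $\sqrt{nK}$ and $\sqrt n$. With Lemma 2 and
$n/N\lesssim\sigma\lesssim1$,
\begin{equation}
\Delta x\prec\sigma\big(\eps_k\sqrt K+\sqrt{\eps_kT}\big),\qquad
[T,x]\prec\eps_k\sqrt K+\sqrt{\eps_kT}.
\label{s:dx}
\end{equation}

Since $H=U_0-G$ and $[U_0,T]=0$, we have $[H,G]=-[U_0,U']$. For $k\ne0$,
$i[U_0,a_k]=2\rho_k^Ab_0^\dagger/N\prec n\sqrt K/N$, so $[H,G]\prec nK/N$.
Similarly $[H,K]=[U',K]$, and the commutator bound of Lemma 1 gives
$\Delta K\prec nK/N$.

To treat products we must move $T$ past $x$. We use $Tx=xT+[T,x]$ and, within one
sector, $\|T^{1/2}x\phi\|^2=\langle x\phi,xT\phi\rangle+\langle
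x\phi,[T,x]\phi\rangle$. Together with Eq.~\eqref{s:dx} and (A1), these give
\begin{equation}
(K+T)x\prec\eps_k\sqrt K(K+T),\qquad T^{1/2}x\prec\sqrt{\eps_k}\,(K+T).
\label{s:move}
\end{equation}
The Leibniz rule then yields $\Delta(xx')\prec\eps_k\sigma(K+T)$. In $K(\tau)$
the factor $\eps_k$ is canceled by Eq.~\eqref{s:coef}, and the sum over $k$ is
bounded. This proves the first bound in Eq.~\eqref{s:rem}.

The second follows from the Leibniz rule as well. The coefficients of $x(\tau)$
and $x_0(\tau)$ are at most $\sqrt{\kappa(\tau)}\lesssim e^\tau$ and $e^\tau$,
respectively. For the terms containing $x_0$, use $x_0\prec\sqrt n$,
$\Delta x_0\prec\sigma\sqrt n$, and $[x_0,K+T]=0$. For $Kx$, use
Eqs.~\eqref{s:dx} and \eqref{s:move}, $K(\tau)\prec\kappa(\tau)K$, and
$K\le n$. $\square$

\section{Growth of noncollective excitations}

We control $n$ by a weight that relaxes slightly faster than pairs are created,
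\begin{equation}
w_t=e^{\omega(t)n},\qquad\tanh\omega=\tfrac14e^{-2t}(2-\eta).
\end{equation}
We always take $\eta\le\eta_0\le1/8$. Then $\omega\ge e^{-2t}/4$, so
$n^{l/2}\lesssim e^{lt}w_t$ for each fixed $l$. We write
$\zeta(t)=\eta(t)+N^{-\theta}$ and $\tilde\zeta(t)=\eta(t)+N^{-\theta/2}$. Since
$\eta(s)=\eta(t)e^{-(t-s)}$ and $t\le\ln N$,
\begin{equation}
\int_0^t\zeta(s)(1+t-s)^4\,ds\lesssim\tilde\zeta(t).
\label{s:int}
\end{equation}

\medskip\noindent{\bf Lemma 4.} Suppose
$\partial_s\phi_s=-iH\phi_s+\iota\frac{n-1}N\phi_s+\sigma g_s$ with
$\iota\in\{0,1\}$. Then
\begin{equation}
\|w_t\phi_t\|^2\lesssim\|w_0\phi_0\|^2+\int_0^t\zeta(s)\|w_sg_s\|^2\,ds .
\end{equation}

\noindent{\it Proof.} Let $\xi=w_s\phi_s$ and
$\langle\cdot\rangle=\langle\xi,\cdot\,\xi\rangle$. The part of $H$ that lowers
$n$ is $U_-=i\sum_k\Omega_ka_kb_{-k}$. Since $|\Omega_k|\le1$ and
$b_kb_k^\dagger\le b_k^\dagger b_k+1$,
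\[
2|\langle U_-\rangle|
\le\sum_k|\Omega_k|\big(\|a_k\xi\|^2+\|b_{-k}^\dagger\xi\|^2\big)
\le\langle n+C\rangle .
\]
Conjugation by $w_s$ multiplies $U_-$ by $e^{-2\omega}$ and $U_-^\dagger$ by
$e^{2\omega}$, and leaves $T$ unchanged. Thus
\begin{equation}
\partial_s\|\xi\|^2\le2\Big(\dot\omega+\sinh2\omega+\frac1N\Big)\langle n\rangle
+Ce^{-2s}\|\xi\|^2+2\|\sigma\xi\|\,\|w_sg_s\| .
\end{equation}
Our choice of $\omega$ gives $\dot\omega+\sinh2\omega=-\cosh^2\omega/(4N\eta)$.
The first term is therefore at most $-\langle n\rangle/(4N\eta)$. The last term
is at most
\[
\frac{\langle n\rangle}{4N\eta}+4\eta\|w_sg_s\|^2
+N^{-\theta}\big(\|\xi\|^2+\|w_sg_s\|^2\big).
\]
The terms in $\langle n\rangle$ cancel. Gr\"onwall's inequality finishes the
proof, because $\int_0^t(e^{-2s}+N^{-\theta})\,ds$ is bounded. $\square$

\medskip\noindent{\bf Lemma 5.} For small enough $\eta_0$ and large $N$,
\begin{equation}
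\|w_t\psi_t\|\lesssim1,\qquad
\mathcal E(t):=\|w_t(K+T)\psi_t\|\lesssim\kappa(t).
\end{equation}

\noindent{\it Proof.} The first bound is Lemma 4 with $g=0$. For the second,
apply Lemma 4 to $K(t-s)\psi_s$ and to $G\psi_s$. Their initial weighted norms
are $O(\kappa(t))$ and $O(1)$. Their source terms are bounded by
Eq.~\eqref{s:duhamel} and Lemma 3. Since $T=G+U'$ and $U'\prec K$,
\begin{equation}
\mathcal E(t)^2\lesssim\kappa(t)^2
+\int_0^t\zeta(s)\kappa(t-s)^2\mathcal E(s)^2\,ds .
\end{equation}
Let $\mathcal E_*$ be the supremum of $\mathcal E/\kappa$ over $\eta\le\eta_0$,
which is finite for each $N$. Equations~\eqref{s:kappa} and \eqref{s:int} give
$\mathcal E_*^2\le C+C(\eta_0+N^{-\theta/2})\mathcal E_*^2$, with $C$ independent
of $\eta_0$. For small $\eta_0$ and large $N$, this implies
$\mathcal E_*^2\le2C$. $\square$

\medskip
The first bound gives $\langle n\rangle\lesssim e^{2t}$, so the polarization is
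$\langle S_A^z-S_B^z\rangle=N[1-O(\eta^2)]$.

We now integrate Eq.~\eqref{s:duhamel} without a weight. Lemma 5 gives
$\|\sigma n^{l/2}(K+T)\psi_s\|\lesssim\zeta(s)e^{ls}\kappa(s)$. With
Eqs.~\eqref{s:kappa}, \eqref{s:rem}, and \eqref{s:int} we obtain, for $K$ and for
every cubic term $X$,
\begin{align}
\|K\psi_t-e^{-iHt}K(t)\psi_0\|&\lesssim\kappa\tilde\zeta,\label{s:K}\\
\|X\psi_t-e^{-iHt}X(t)\psi_0\|&\lesssim e^t\kappa\min(1,\eps_k\tilde\zeta)
\le e^t\kappa\,(\eps_k\tilde\zeta)^\theta .\label{s:X}
\end{align}
The minimum appears because each vector in Eq.~\eqref{s:X} separately has norm
$O(e^t\kappa)$. Equation~\eqref{s:K} gives the loss of spin length,
\begin{equation}
\langle N-S_A-S_B\rangle=2\sum_{k\ne0}\mathcal N_k(t)+O(\kappa\tilde\zeta).
\label{s:loss}
\end{equation}

\section{The squeezed variance}

Let $X_\mp=a_0\pm b_0^\dagger$, so that $X_\mp(t)=e^{\mp t}X_\mp$, and let
$Z=\sqrt NX_-$. Then $\Om=(Z+Z^\dagger)/2$. The state $\psi_t$ has $n_A=n_B$,
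whereas $Z$ changes $n_A-n_B$ by one. Also $[Z,Z^\dagger]=2(n_B-n_A)$ annihilates
$\psi_t$. The same reasoning applies to $\Op=\sqrt N(X_+-X_+^\dagger)/2i$, so
\begin{equation}
2\Var[\Om]=\|Z\psi_t\|^2,\qquad2\Var[\Op]=N\|X_+\psi_t\|^2 .
\end{equation}
By Eq.~\eqref{s:duhamel} and Lemmas 3 and 5,
$\|X_+\psi_t\|=e^t+O(\int_0^te^{t-s}e^{3s}ds/N)$. This proves
Eq.~\eqref{eq:anti}.

For $Z$ we separate the $k'=0$ term of Eq.~\eqref{s:eom}. On states with
$n_A=n_B$, the exact equation of motion is
\begin{equation}
i[H,Z]=-Z+\frac{n-1}NZ+\frac{X_+}{\sqrt N}+F,\qquad
F=\frac2{\sqrt N}\sum_{k\ne0}\Omega_k
\big(\rho_k^Ab_k^\dagger+\rho_k^Ba_{-k}\big).
\label{s:Z}
\end{equation}
The last two terms are $\prec\sqrt{n/N}\,K$ by Lemma 1. Lemma 4 with $\iota=1$,
applied to $e^sZ\psi_s$, gives $\|w_tZ\psi_t\|\lesssim\eta^{-1}+\kappa$. Acting
on $\psi_t$, the second and third terms in Eq.~\eqref{s:Z} thus have norm
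$O(\eta+\eta^2\kappa)$. Integrating,
\begin{equation}
Z\psi_t=e^{-t}e^{-iHt}Z\psi_0
+\int_0^te^{-(t-s)}e^{-iH(t-s)}F\psi_s\,ds+O(\eta+\eta^2\kappa).
\label{s:Zint}
\end{equation}
The first term has norm $1/\eta$, and $\|F\psi_s\|\lesssim\eta(s)\kappa(s)$. This
proves Eq.~\eqref{eq:bound}.

To prove Eq.~\eqref{eq:master}, write $\vartheta=(\eta+1/\kappa)^\beta$. By
Eq.~\eqref{s:kappa}, $\kappa\lesssim e^{2(1-c')t}\le N$. We can therefore choose
$\beta\in(0,1)$ so that
\begin{equation}
\eta,\quad\kappa^{-1},\quad N^{-1},\quad\tilde\zeta^{\,\theta},\quad
e^{-t}\sqrt\kappa\ \lesssim\ \vartheta .
\end{equation}
Let $F_3$ be obtained from $F$ by replacing $\rho_k^A$ with
$a_0^\dagger a_k+a_{-k}^\dagger a_0$, and likewise for $B$. Because the two
layers commute, $F_3$ is a sum of cubic terms. By Eq.~\eqref{s:rho} and Lemma 5,
\begin{equation}
\|(F-F_3)\psi_t\|\lesssim\eta^3\kappa
+N^{-1/2}\sum_{k\ne0}|\Omega_k|\max_x\|Kx\psi_t\| .
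\end{equation}
Apply Eq.~\eqref{s:X} to $Kx$, for which
$\|K(t)x(t)\psi_0\|\lesssim\kappa^{3/2}$, and to each term of $F_3$. The sums
over $k$ are bounded by (A2). The result is
\begin{equation}
\|F\psi_t-e^{-iHt}F_3(t)\psi_0\|\lesssim\eta\kappa\vartheta .
\end{equation}
The right side is comparable to $\eta^{1+\beta}\kappa+\eta\kappa^{1-\beta}$,
which increases with time. Equation~\eqref{s:Zint} thus becomes
\begin{equation}
Z\psi_t=e^{-iHt}P\psi_0+O(\eta\kappa\vartheta),\qquad
P=e^{-t}Z+\int_0^te^{-(t-s)}F_3(s)\,ds .
\label{s:P}
\end{equation}

The polynomial $P$ has degree three in the mode operators, and the absolute
values of its coefficients sum to $O(\eta^{-1}+\eta\kappa)$. To compute
$\|P\psi_0\|^2$ we commute annihilators to the right. Only boundedly many spins
are flipped at any stage, so the correction in Eq.~\eqref{s:ccr} has norm
$O(1/N)$. Up to an error $O[(\eta^{-2}+\eta^2\kappa^2)/N]$, we may therefore
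evaluate this norm with canonical bosons in their vacuum $\ket0$.

For bosons, substituting $a_0=(X_-+X_+)/2$ and $b_0^\dagger=(X_--X_+)/2$ gives
\begin{equation}
\sqrt N\,F_3=iX_+U'
+X_-\sum_{k\ne0}\Omega_k\big(a_kb_{-k}+a_k^\dagger b_{-k}^\dagger\big)
+2X_-^\dagger\sum_{k\ne0}\Omega_k\,a_kb_k^\dagger .
\end{equation}
The last two terms contain the decaying mode. They contribute
$O(e^{-s}\kappa(s)/\sqrt N)=O(\eta(s))$ to $F_3(s)\ket0$. Since
$X_\mp\ket0=\pm b_0^\dagger\ket0$,
\begin{equation}
P\ket0=b_0^\dagger\big(\eta^{-1}-i\eta Q\big)\ket0+O(\eta),
\end{equation}
with $Q$ as in Eq.~\eqref{eq:Q}. The operator $Q$ is Hermitian and contains no
zero modes. The leading vector thus has squared norm
$\eta^{-2}+\eta^2\langle Q^2\rangle$, with no cross term, and
$\langle Q^2\rangle\lesssim\kappa^2$. Squaring Eq.~\eqref{s:P} proves
Eq.~\eqref{eq:master}.

\section{Scaling of variance minima}

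{\it Fully collective phase.} If $\gamma_1^2\le-c$, then $\kappa=O(1)$.
Equation~\eqref{eq:bound} at $\eta=\eta_0$ gives $\Var[\Om]=O(1)$. The lower
bound follows from the uncertainty relation
$4\Var[\Om]\Var[\Op]\ge\langle S_A^z-S_B^z\rangle^2$ and $\Var[\Op]\le N^2$.

{\it Evaluation of $Q$.} The bosonic flow conserves $U_k-\eps_kM_k$. Let
$I[f]=\int_0^te^{-2(t-s)}f(s)\,ds$. Then Eq.~\eqref{s:M} gives
\begin{equation}
\langle Q^2\rangle=\Big(\sum_{k\ne0}2\eps_kI[v_k^2]\Big)^2
+\sum_{k\ne0}\big|I[2\eps_kv_k\bar u_k-i\Omega_k]\big|^2 .
\label{s:Q}
\end{equation}
Every term in the first sum is nonnegative, so different modes cannot cancel.

The isolated-shell assumption of the main text means that $z$ momenta share
$\eps_1$ and $|\Omega_1|$, while all other $k\ne0$ have
$\gamma_k^2\le\gamma_1^2-c$.

{\it Partially collective phase.} Let $r\ge c$, so that $\kappa\asymp e^{2rt}$.
For $t\le\frac18\ln N$, Eq.~\eqref{eq:bound} gives $\Var[\Om]\gtrsim N^{3/4}$. At
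later times $\kappa\to\infty$, and the fastest mode in Eq.~\eqref{s:Q} shows that
$\langle Q^2\rangle\asymp\kappa^2$. Hence
\begin{equation}
2\Var[\Om]=\big(\eta^{-2}+\eta^2\langle Q^2\rangle\big)\,[1+O(\vartheta)].
\label{s:rel}
\end{equation}
For small $\eta_0$ the last factor lies between $1/2$ and $3/2$. Thus
$\Var[\Om]\asymp Ne^{-2t}+e^{(2+4r)t}/N$. Its minimum is of order $N^{r/(1+r)}$
and occurs at $t=\ln N/(2+2r)+O(1)$. This proves the exponent without the shell
assumption. At these times $\eta\to0$ and $\kappa\to\infty$, so $\vartheta\to0$.

With an isolated shell, apply Eq.~\eqref{s:coef} to the remaining modes, with
$\kappa$ computed from those modes alone. Their growth rate is smaller by a
constant, so they contribute $o(\mathcal N_1)$ to $\|Q\ket0\|$ and to
$\sum_k\mathcal N_k$. On the shell,
$\mathcal N_1\simeq\Omega_1^2e^{2rt}/4r^2$ and
$v_k\bar u_k\simeq-\mathcal N_1(r-i\eps_1)/\Omega_k$, where
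$|r-i\eps_1|=|\Omega_1|$. Both $I[v_k^2]$ and $|I[v_k\bar u_k]|$ are therefore
$\simeq\mathcal N_1/(2+2r)$, and
\begin{equation}
\langle Q^2\rangle\simeq z(z+1)\,\frac{\eps_1^2\,\mathcal N_1^2}{(1+r)^2}.
\label{s:Qshell}
\end{equation}
This proves Eq.~\eqref{eq:twoterm}. At the minimum, its first term is $1+2r$
times its second. This condition reads $e^{2(1+r)t}=N/\mathcal A$, which gives
Eqs.~\eqref{eq:p} and \eqref{eq:collapse}. It also gives
\begin{equation}
\Var[\Om]_{\min}\simeq\sqrt{\frac{z(z+1)}{1+2r}}\;\eps_1\,
\mathcal N_1(t_{\min}).
\label{s:min}
\end{equation}
Together with Eq.~\eqref{s:loss}, this is Eq.~\eqref{eq:length}.

{\it Critical window.} Fix $y$ with $y^2>-\pi^2$; the constants and $\eta_0$ may
now depend on $y$. We have $r\to0$, $|\Omega_1|\simeq\eps_1$, and
$\kappa\lesssim\ln^2N$. For $t\le\frac12\ln N-2\ln\ln N$, Eq.~\eqref{eq:bound}
gives $\Var[\Om]\gtrsim\ln^4N$.

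The derivative of $\sinh(\gamma_1t)/\gamma_1$ is bounded throughout the interval.
Uniformly over the remaining times, therefore,
\begin{equation}
\mathcal N_1(t)\simeq\frac{\eps_1^2}{4}\Big(\frac{\sinh y}{y}\Big)^2\ln^2N
\asymp\kappa(t),
\end{equation}
and $I[v_k^2]\simeq|I[v_k\bar u_k]|\simeq\mathcal N_1/2$ on the shell. All other
modes are strictly stable and contribute $O(1)$. Equations~\eqref{s:rel} and
\eqref{s:Qshell} thus hold again, now with $\langle Q^2\rangle$ constant to
leading order. The minimum lies at $\eta^{-2}\simeq\langle Q^2\rangle^{1/2}$,
where $\vartheta\to0$, and its value is $\simeq\langle Q^2\rangle^{1/2}$. This is
Eq.~\eqref{s:min} with $r\to0$, and proves Eqs.~\eqref{eq:fss} and
\eqref{eq:length}.

\section{Power-law couplings}

We now return to the units of Eq.~\eqref{eq:H} and write $k=2\pi\ell/L$ with
$|\ell_i|\le L/2$. For $a_Z\asymp L$ we have $W_j\asymp L^{-\alpha}$, and hence
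$\Omega_0\asymp L^{d-\alpha}$. Both periodic conventions give
$V_j\asymp|j|^{-\alpha}$, with $|j|$ the minimum-image distance.

{\it Assumption (A1).} For $k\ne0$, $\sum_j(1-\cos k\cdot j)=N$. Therefore
$\eps_k\ge\frac N2\min_{j\neq0}V_j\gtrsim\Omega_0$.

{\it Assumption (A2).} Write $W_j=L^{-\alpha}g(j/L)$. The function $g$ is smooth
on $[-\frac12,\frac12]^d$ and even in each coordinate. Two integrations by parts
in each coordinate bound its Fourier coefficients by
$C\prod_i(1+\ell_i^2)^{-1}$. Summing over the aliases $\ell+L\mathbb Z^d$ gives
the same bound for $|\Omega_k|/\Omega_0$. Since $\alpha<d+2$, we also have
$\eps_k\le|k|^2\sum_jV_j|j|^2\lesssim|\ell|^2\Omega_0$. The sum in (A2) thus
converges for every $\theta<1/2$.

{\it Assumption (A3).} Cauchy--Schwarz gives $\Lambda_k^2\le4\eps_k\sum_jV_j$.
With (A1), this yields $(\Lambda_k/\eps_k)^2\lesssim L^{\max(\alpha-d,0)}\ln L$,
which proves (A3) for $\alpha<2d$. This covers $\alpha<4$ in $2d$ and $\alpha<2$
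in $1d$. For $d=1$ and $2\le\alpha<5/2$ we use $\Lambda_k\lesssim|k|\ln L$. The
sites with $|j|\le\pi/|k|$ give $\eps_k\gtrsim|k|^{\alpha-1}$. Hence
$\Lambda_k/\eps_k\lesssim L^{\alpha-2}\ln L$, which again proves (A3).

With summed images, $g$ is smooth and periodic, and the same arguments apply to
the triangular lattice.

{\it Continuum spectrum.} With summed images, $\Omega_k$ and $\eps_k$ are sums
over the infinite lattice. For fixed $\ell$ and $0<\mu<1$, they are asymptotic to
a common multiple of
\begin{align}
\lambda\int\frac{e^{ik\cdot j}\,d^dj}{(|j|^2+a_Z^2)^{\alpha/2}}
&=\frac{2\lambda\pi^{d/2}}{\Gamma(\alpha/2)}
\Big(\frac{|k|}{2a_Z}\Big)^{\mu}\mathrm K_\mu(|k|a_Z),\\
\int\frac{1-\cos k\cdot j}{|j|^\alpha}\,d^dj
&=\frac{\pi^{d/2}\,\Gamma(1-\mu)}{\mu\,\Gamma(\alpha/2)}
\Big(\frac{|k|}2\Big)^{2\mu},
\end{align}
respectively. Dividing by the value of the first integral at $k=0$, namely
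$\lambda\pi^{d/2}\Gamma(\mu)a_Z^{-2\mu}/\Gamma(\alpha/2)$, gives
Eq.~\eqref{eq:continuum}.

Since $(q^\mu\mathrm K_\mu)'=-q^\mu\mathrm K_{\mu-1}<0$, the limit of
$\gamma_k^2/\Omega_0^2$ decreases from $1$ to $-\infty$ as a function of
$|k|a_Z$, with strictly negative derivative. It therefore has a single simple
zero $q_*$. Modes with large $|\ell|$ are uniformly stable, by (A1) and the decay
of $\Omega_k$. The shortest momenta thus form an isolated shell in cases (ii) and
(iii), and case (i) holds for $q>q_*$. For $\mu=1/2$ and $\lambda=1$,
Eq.~\eqref{eq:continuum} reduces to $\Omega_1\to e^{-q}$ and $\eps_1\to q$. The
critical point solves $q_*e^{q_*}=1$, so $q_*=0.5671$.

\end{document}
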